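\documentclass{elsart}
\usepackage{amssymb,amsfonts}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\twomat}[4]{\left(\begin{array}{cc}#1&#2\\#3&#4\end{array}\right)}
\newcommand{\twovec}[2]{\left(\begin{array}{c}#1\\#2\end{array}\right)}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\beas}{\begin{eqnarray*}}
\newcommand{\eeas}{\end{eqnarray*}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{frontmatter}
\title{An Elementary Proof of Audenaert's Norm Compression Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Audenaert's norm compression inequality states that the Schatten norms of a positive semidefinite matrix
$$
A=\twomat{B}{C}{C^*}{D}
$$
and of its blocks satisfy
$$
\|A\|_q^q \le (2^q-2)\|C\|_q^q+\|B\|_q^q+\|D\|_q^q,\quad 1\le q\le 2.
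$$
We give a short proof from the Cauchy--Schwarz inequality, the min-max principle and one scalar integral.
A separate elementary argument gives the reversed inequality for all $q\ge2$.
\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Bhatia and Kittaneh \cite{bk} showed that the Schatten norm of a partitioned matrix $T=[T_{ij}]$ obeys
$$
\|T\|_q^q\le\sum_{i,j}\|T_{ij}\|_q^q,\quad 1\le q\le2,
$$
and the opposite inequality for $q\ge2$.
More can be said for a positive semidefinite (PSD) matrix $A=\twomat{B}{C}{C^*}{D}$.
For $1\le q\le2$, King \cite{king} bounded $\|A\|_q$ from below by the $q$-norm of the $2\times2$ matrix of block norms.
Audenaert \cite{aud06} improved the upper bound, lowering the coefficient of $\|C\|_q^q$ from $2$ to the optimal value $2^q-2$.
His result, Theorem \ref{th1} below, is the subject of this paper.

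We know of three earlier proofs.
The original one \cite{aud06} maximises over the diagonal blocks. It shows by a contraction argument that there is
only one stationary point, and then examines the boundary of the PSD cone.

The second proof, also by Audenaert \cite[Theorem 5]{aud12}, is much shorter and is the closest to ours.
It reduces to the case $B=CD^{-1}C^*$ by operator concavity of $x^{q-1}$, and writes $x^q$ as an integral of exponentials.
It then applies the Golden--Thompson inequality, the geometric concavity of $1-e^{-x}$, and the Araki--Lieb--Thirring inequality.

The third is contained in recent work of Zhang \cite[Proposition 3.4]{zhang}, who integrates a scalar inequality against a
tracial joint spectral measure. The deduction is brief, but it rests on Hein\"avaara's deep theorem \cite{hein} that such measures exist.

The proof given here needs none of these matrix theorems, and no preliminary reduction of the blocks.
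Its only estimate is a two-line application of the Cauchy--Schwarz inequality, which yields a lower bound on $\det(I+A)$.
Integrating the logarithm of this bound gives the theorem.
The plan of proving the inequality for one kernel function and then integrating is that of \cite{aud12}.
Passing from determinants to powers through the logarithmic kernel is also a known device; see Sra \cite{sra},
and Lahwate \cite{lahwate} for an application to a different inequality for PSD block matrices.
Our contribution is the determinant bound, Proposition \ref{prop1}, and its proof.

The reversed inequality for $q\ge2$ was stated in \cite{aud06} as a corollary, but the duality argument given there is incorrect,
as is pointed out in \cite{aud12}. The range $2\le q\le3$ was settled in \cite{aud12}, and the range $q>3$ by
Li and Zhou \cite[Theorem 5.3]{lizhou} and by Zhang \cite{zhang}.
To cover this statement as well, we prove it in Section \ref{sec6} by counting eigenvalues.
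The proof of Theorem \ref{th1} does not depend on that Section.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

For an $m\times n$ matrix $X$ we put $|X|=(X^*X)^{1/2}$. We list the eigenvalues of $|X|$ in \textit{increasing} order,
$s_1(X)\le\cdots\le s_n(X)$. The Schatten norm is given by $\|X\|_q^q=\sum_k s_k(X)^q$, and $\|y\|$ denotes the Euclidean
norm of a vector.

We use the \textit{min-max principle} \cite[Chapter III]{bhatia} in the following form: $s_k(X)\le s$ if and only if
$\|Xy\|\le s\|y\|$ for all $y$ in some $k$-dimensional subspace.

If $A=\twomat{B}{C}{C^*}{D}$ is PSD, the Cauchy--Schwarz inequality for the form defined by $A$, applied to $x\oplus0$ and $0\oplus y$, reads
\be\label{cs}
|x^*Cy|\le\sqrt{x^*Bx}\,\sqrt{y^*Dy}.
\ee

Two more standard facts are needed only for Theorem \ref{th2} and Corollary \ref{cor1}.
The first is the \textit{pinching inequality}: if $X=[X_{ij}]$ is PSD with square diagonal blocks, and $F$ is convex on $[0,\infty)$, then
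\be\label{pinch}
\trace F(X)\ge\sum_i\trace F(X_{ii}).
\ee
It follows by summing Jensen's inequality $v^*F(X)v\ge F(v^*Xv)$ over orthonormal eigenbases of the diagonal blocks.
The second is \textit{Cauchy's interlacing theorem} \cite[Chapter III]{bhatia}.
Let $N_X(t)$ be the number of eigenvalues of a Hermitian matrix $X$ that exceed $t$.
If $X'$ is obtained from $X$ by deleting the last row and column, then $N_X(t)-N_{X'}(t)\in\{0,1\}$ for all $t$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Result}

From now on,
$$
A=\twomat{B}{C}{C^*}{D}
$$
is an arbitrary PSD matrix, with $B$ of size $m\times m$ and $D$ of size $n\times n$, and $s_k:=s_k(C)$.

\begin{theorem}[Audenaert]\label{th1}
For $1\le q\le2$,
\be\label{ineq}
\|A\|_q^q \le (2^q-2)\|C\|_q^q+\|B\|_q^q+\|D\|_q^q.
\ee
\end{theorem}

Its companion, due to the authors of \cite{aud12,lizhou,zhang}, is:

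\begin{theorem}\label{th2}
For $2\le q<\infty$, inequality (\ref{ineq}) holds in the opposite direction.
\end{theorem}

As in \cite{aud06}, both bounds pass to finer partitions.

\begin{corollary}\label{cor1}
Let $A=[A_{ij}]_{i,j=1}^d$ be PSD, with square diagonal blocks. Then
$$
\|A\|_q^q\le\sum_i\|A_{ii}\|_q^q+(2^q-2)\sum_{i<j}\|A_{ij}\|_q^q,\quad 1\le q\le 2,
$$
and the opposite inequality holds for $2\le q<\infty$.
\end{corollary}
\textit{Proof.}
Apply Theorem \ref{th1} or \ref{th2} with $D=A_{dd}$, and treat $B$ by induction on $d$.
The diagonal blocks of $CC^*$ are $A_{id}A_{id}^*$, $i<d$. Hence (\ref{pinch}), with $F(x)=\mp x^{q/2}$, shows that
$\|C\|_q^q$ is at most $\sum_{i<d}\|A_{id}\|_q^q$ for $q\le2$, and at least this sum for $q\ge2$.
\qed

The coefficient $2^q-2$ cannot be improved, since $B=C=D$ gives equality.
To compare $A$ with this extremal case, define, for a function $f$ on $[0,\infty)$,
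\be\label{delta}
\Delta[f]:=\trace f(A)-\trace f(B)-\trace f(D)-\sum_{k=1}^n\Big(f(2s_k)-2f(s_k)\Big).
\ee
For fixed $A$ this is a finite linear combination of values of $f$. Inequality (\ref{ineq}) says that $\Delta[x^q]\le0$.
From $\trace A=\trace B+\trace D$ and $\trace A^2=\trace B^2+\trace D^2+2\trace C^*C$ we get
\be\label{moments}
\Delta[x]=\Delta[x^2]=0.
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th1}\label{sec4}}

By (\ref{moments}) we may assume $1<q<2$. The next Section establishes the following bound.

\begin{proposition}\label{prop1}
For every PSD matrix $A$, partitioned as above,
\be\label{det}
\frac{\det(I+A)}{\det(I+B)\det(I+D)}\ge\prod_{k=1}^n\frac{1+2s_k}{(1+s_k)^2}.
\ee
\end{proposition}

Applying it to $tA$ and taking logarithms gives $\Delta[\log(1+tx)]\ge0$ for all $t>0$.
On the other hand, rescaling $t$ shows that
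$$
\int_0^\infty\Big(tx-\log(1+tx)\Big)\frac{dt}{t^{q+1}}=\gamma_q\,x^q,\quad x\ge0,
$$
where $\gamma_q$ is the value of the integral at $x=1$.
We have $0<\gamma_q<\infty$, because $0<t-\log(1+t)\le\min(t,t^2/2)$ for $t>0$.
Now apply $\Delta$ to both sides. Since $\Delta[x]=0$,
\be\label{int}
\gamma_q\,\Delta[x^q]=-\int_0^\infty\Delta[\log(1+tx)]\,\frac{dt}{t^{q+1}}\le0.
\ee
This is (\ref{ineq}).
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The determinant bound\label{sec5}}

To prove Proposition \ref{prop1}, put $K=(I+B)^{-1/2}C(I+D)^{-1/2}$. The left-hand side of (\ref{det}) equals
$$
\det\twomat{I}{K}{K^*}{I}=\det(I-K^*K)=\prod_{k=1}^n\Big(1-s_k(K)^2\Big),
$$
and the $k$-th factor on its right-hand side is $1-s_k^2/(1+s_k)^2$. It therefore suffices to show that
\be\label{key}
s_k(K)\le\frac{s_k}{1+s_k},\quad k=1,\ldots,n.
\ee

Take a $k$-dimensional subspace $V$ on which $\|Cy\|\le s_k\|y\|$.
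For $y\in V$ and any $x$ we have $|x^*Cy|\le s_k\|x\|\,\|y\|$.
Add $s_k$ times (\ref{cs}), and use the Cauchy--Schwarz inequality in $\mathbb{R}^2$:
\beas
(1+s_k)\,|x^*Cy| &\le& s_k\Big(\|x\|\,\|y\|+\sqrt{x^*Bx}\,\sqrt{y^*Dy}\Big)\\
&\le& s_k\sqrt{x^*(I+B)x}\,\sqrt{y^*(I+D)y}.
\eeas
With $u=(I+B)^{1/2}x$ and $v=(I+D)^{1/2}y$, this reads
$$
|u^*Kv|\le\frac{s_k}{1+s_k}\,\|u\|\,\|v\|.
$$
Here $u$ is arbitrary and $v$ ranges over the $k$-dimensional subspace $(I+D)^{1/2}V$, so the min-max principle gives (\ref{key}).
The proofs of Proposition \ref{prop1} and of Theorem \ref{th1} are now complete.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The reversed inequality\label{sec6}}

Theorem \ref{th2} is the case $f(x)=x^q$ of the following statement.
(The choice $f(x)=-x^q$, $1\le q\le2$, gives another proof of Theorem \ref{th1}.)

\begin{proposition}\label{prop2}
Let $f$ be continuously differentiable on $[0,\infty)$, with $f(0)=0$ and with $g=f'$ convex. Then $\Delta[f]\ge0$.
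\end{proposition}

We build up $A$ from $B$ one row and column at a time, and compare each step with the extremal case.
The tools are classical: the functions $\nu_k$ below are spectral shift functions in the sense of Lifshits and Krein,
and the comparison is a sign-change argument of the kind found in \cite{kn}. All integrals are over $t\in[0,\infty)$.

\textit{Proof.}
After a unitary change of basis in the second block, $C^*C$ is diagonal and the $k$-th column of $C$ has length $s_k$.
For $0\le k\le n$, let $A_k$ and $D_k$ be the leading principal submatrices of $A$ and $D$ of orders $m+k$ and $k$. Put
$$
\nu_k=N_{A_k}-N_B-N_{D_k},\qquad \xi_k=\nu_k-\nu_{k-1}\quad(k\ge1).
$$
If $h$ is continuous and $H$ is its primitive with $H(0)=0$, then
\be\label{count}
\int h\,\nu_k=\trace H(A_k)-\trace H(B)-\trace H(D_k).
\ee
By (\ref{pinch}), this gives
\be\label{pos}
\int h\,\nu_k\ge0\quad\mbox{whenever $h$ is continuous and non-decreasing.}
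\ee
By interlacing, $\xi_k$ is a difference of two functions with values in $\{0,1\}$.
Taking also $h=1$ and $h=t$ in (\ref{count}), we find
\be\label{xi}
|\xi_k|\le1,\qquad\int\xi_k=0,\qquad\int t\,\xi_k=s_k^2.
\ee

For $s>0$, let $\ell_s$ be the affine function that agrees with $g$ at $s$ and $2s$.
Let $g_s$ be the continuous function equal to $g$ on $[0,2s]$ and to $\ell_s$ on $[2s,\infty)$, and let $g_\infty=g$.
For $0<r\le s\le\infty$ with $r$ finite, the difference $g_s-g_r$ is non-decreasing.
Indeed, it equals $0$ up to $2r$, then $g-\ell_r$ up to $2s$, and $\ell_s-\ell_r$ after that;
and the slope of a chord of $g$ does not decrease when its endpoints move to the right.

Suppose that $s=s_k>0$. Let $\eta$ equal $-1$ on $[0,s)$, $+1$ on $[s,2s)$, and $0$ elsewhere.
By convexity, $g_s-\ell_s$ is non-negative on $[0,s)$ and non-positive on $[s,2s)$, and it vanishes elsewhere.
As $|\xi_k|\le1$, it follows that $(g_s-\ell_s)(\xi_k-\eta)\ge0$ everywhere.
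Moreover, $\int\eta=0$ and $\int t\,\eta=s^2$, so $\int\ell_s(\xi_k-\eta)=0$ by (\ref{xi}). Hence
\be\label{step}
\int g_{s_k}\,\xi_k\ge\int g_{s_k}\,\eta=f(2s_k)-2f(s_k).
\ee

Set $s_{n+1}=\infty$. For each $k\le n$ with $s_k>0$, (\ref{pos}) and (\ref{step}) give
$$
\int g_{s_{k+1}}\nu_k\ \ge\ \int g_{s_k}\nu_k\ \ge\ \int g_{s_k}\nu_{k-1}+f(2s_k)-2f(s_k).
$$
Let $j\ge0$ be the number of vanishing $s_k$. The first $j$ columns of $C$ are zero, so $A_j=B\oplus D_j$ and $\nu_j=0$.
Summing over $j<k\le n$ therefore yields
$$
\int g\,\nu_n\ge\sum_{k=1}^n\Big(f(2s_k)-2f(s_k)\Big).
$$
By (\ref{count}), this is $\Delta[f]\ge0$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final Remark}

Formula (\ref{int}) also identifies the cases of equality in Theorem \ref{th1} for $1<q<2$.
If $\Delta[x^q]=0$, then the continuous non-negative function $t\mapsto\Delta[\log(1+tx)]$ vanishes identically.
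So does its third Taylor coefficient at $t=0$, which is
$$
\frac13\,\Delta[x^3]=\trace\Big(C^*BC+|C|D|C|-2|C|^3\Big)=\trace Z^*AZ,\qquad Z=\twovec{C}{-|C|}.
$$
Thus $AZ=0$, that is, $BC=C|C|$ and $D|C|=|C|^2$.
In bases of singular vectors of $C$, this means that
$$
B=S\oplus B',\qquad C=S\oplus0,\qquad D=S\oplus D',
$$
where $S$ is the diagonal matrix of the non-zero $s_k$, and $B',D'\ge0$.
Conversely, blocks of this form give equality, since the non-zero eigenvalues of $A$ are then those of $2S\oplus B'\oplus D'$.
The extremal examples in \cite{aud06} are the ones with scalar $S$, $B'$ and $D'$.
In particular, for $1<q<2$ and $m,n\ge2$, the bound (\ref{ineq}) can be attained with prescribed block norms
if and only if $\|C\|_q\le\min(\|B\|_q,\|D\|_q)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
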